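\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rk}[lem]{Remark}
\newtheorem{hyp}[lem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Feb}{\mathcal{F}_{\eps,\beta}}
\newcommand{\Fb}{\mathcal{F}_{\beta}}
\newcommand{\sig}{\overline{\sigma}_{\beta}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of the sharp interface limit for two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goldman and Royo-Letelier on the $\Gamma$-convergence of the energy of a two-component condensate to a weighted perimeter. The recovery sequence is built around a level $t$ of a mollified characteristic function, and its energy is computed on average over $t$ by Fubini's theorem. This replaces the approximation by smooth sets, the signed distance and the gluing of optimal profiles. We also show that a mild condition at the edge of the condensate cannot be left out. This condition is tacit in the original proof and automatic for locally Lipschitz potentials.
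\end{abstract}

\section{Introduction}

Given a trapping potential $V$ on $\R^n$, $n\ge1$, and $\eps>0$, denote by $\eta_\eps$ the positive function which minimises
\[
E_\eps(\eta):=\frac12\int_{\R^n}|\nabla\eta|^2+\frac1{\eps^2}V\eta^2+\frac1{2\eps^2}\eta^4\,dx
\]
subject to $\|\eta\|_2=1$. Fix $\beta>0$ and masses $\alpha_1,\alpha_2>0$ of sum one. Once $E_\eps(\eta_\eps)$ has been subtracted, the energy of a two-component condensate is
\begin{equation}\label{Feb}
\Feb(v,\p):=\frac12\int_{\R^n}\eta_\eps^2\Big(|\nabla v|^2+\frac{v^2}4|\nabla\p|^2\Big)
+\frac{\eta_\eps^4}{\eps^2}\Big(\frac12(1-v^2)^2+\frac\beta4v^4\sin^2\p\Big)dx,
\end{equation}
where the amplitude $v\ge0$ and the angle $\p\in[0,\pi]$ satisfy
\begin{equation}\label{mass}
\int_{\R^n}\eta_\eps^2v^2\,dx=1,\qquad \int_{\R^n}\eta_\eps^2v^2\cos\p\,dx=\alpha_1-\alpha_2 .
\end{equation}

Let $\rho:=(\lambda^2-V)_+$, with $\int\rho\,dx=1$, be the Thomas--Fermi density, and let $\D:=\{\rho>0\}$ be the domain that it occupies. The cost of a flat interface at unit density is
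\begin{equation}\label{sigma}
\sig:=\inf\ \frac12\int_\R v'^2+\frac{v^2}4\p'^2+\frac12(1-v^2)^2+\frac\beta4v^4\sin^2\p\,dt,
\end{equation}
the infimum being over $(v,\p):\R\to[0,1]\times[0,\pi]$ with $\p(-\infty)=0$ and $\p(+\infty)=\pi$. We give a new proof of the following result of Goldman and Royo-Letelier \cite[Th.~1.1]{GRL}.

\begin{theo}[$\Gamma$-convergence]\label{main}
Let $\beta>0$ and assume Hypotheses \ref{hyp1} and \ref{hyp2}. As $\eps\to0$, the functionals $\eps\Feb$, constrained by \eqref{mass}, $\Gamma$-converge in $L^1_\loc(\D)\times L^1_\loc(\D)$ to
\[
\Fb(v,\p):=\begin{cases}\displaystyle\frac{\sig}{\pi}\int_\D\rho^{3/2}\,d|D\p|&\text{if $v=1$ a.e. and }\p\in BV_\loc(\D;\{0,\pi\}),\\[2mm]
+\infty&\text{otherwise,}\end{cases}
\]
constrained by $\int\rho\cos\p\,dx=\alpha_1-\alpha_2$. Moreover, sequences of bounded energy are relatively compact.
\end{theo}

Hypothesis \ref{hyp1} is the one made in \cite{GRL}. Hypothesis \ref{hyp2} says that $\partial\D$ carries no weighted perimeter. It holds whenever $V$ is locally Lipschitz, hence for all the potentials considered in \cite{GRL}. It does not appear in the statement given there, but the proof relies on it: it is a special case of \cite[Lem.~5.4]{GRL}, whose proof is omitted. We list it because the theorem is false under Hypothesis \ref{hyp1} alone (Proposition \ref{counter}).

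The argument of \cite{GRL}, which builds on \cite{AR,Bou}, first shows that \eqref{sigma} has a minimiser with $\inf v>0$. The lower bound is then obtained by slicing. For the upper bound, the limit set is approximated by smooth sets of the same mass, and rescaled profiles of the signed distance are glued by a partition of unity.

In the Cartesian variables used by Goldman and Merlet \cite{GM}, the energy is a weighted two-well functional. The shortest known way to the lower bound for such functionals is to compose with the geodesic distance to one well, as in \cite{Ste,FT,Bal}, following Modica \cite{Mod}. We do the same and claim no novelty for this half. We only define the distance through the action instead of the length, which avoids reparametrisations.

The main simplification is in the upper bound. The usual construction \cite{Mod,Bou,Bal} needs a regular interface. Space-dependent vectorial potentials, treated on Lipschitz domains in \cite{CG,CDP}, call in addition for bounds on the length of geodesics. The convolution method of \cite{CDL,Pol} dispenses with regular interfaces, but uses the fine structure of $BV$ functions. Here we take a smooth function $f$ close to the characteristic function of the limit set, a single almost optimal profile $U$, and consider
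\[
U\Big(\frac{f(x)-t}{\eps\,h(x)}\Big),\qquad h\approx\frac{|\nabla f|}{\sqrt\rho},\qquad 0<t<1 .
\]
The mean of the energy over $t$ is computed by a linear change of variable at fixed $x$, and some $t$ does at least as well as the mean. No level set of $f$ is ever examined. Thus we need neither Sard's theorem, nor the coarea formula, nor tubular neighbourhoods, nor rectifiability, nor a minimiser of \eqref{sigma}, nor any rate of convergence for $\eta_\eps$.

Selecting a level by averaging is an old idea. It underlies the approximation by smooth sets in \cite{Mod}, and the closest use that we know is the relaxation of the Minkowski content by Ambrosio, Di Marino and Gigli \cite{ADG}. We are not aware of an earlier proof in which the diffuse energy itself is averaged in this way. To restore the masses we combine Almgren's volume-fixing variations (see \cite[Ch.~17]{Mag}) with the $L^2$ normalisation of \cite{GRL}. Unlike the insertion of small balls, this also works for $n=1$.

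Section \ref{notation} fixes the notation. In Section \ref{energy} we rewrite the energy and state the hypotheses. Section \ref{tension} contains the one lemma that we need on $\sig$, and Section \ref{gamma} the proof of Theorem \ref{main}. Section \ref{edge}, which is not used in that proof, gives the counterexample.

\section{Notation}\label{notation}

We write $|E|$ for the Lebesgue measure of $E$ and $\one_E$ for its characteristic function. The constants $c,C>0$ may change from line to line and never depend on $\eps$. Subsequences are not relabelled. For $A\subset\D$ with $\one_A\in BV_\loc(\D)$ we set
\[
P(A):=\int_\D\rho^{3/2}\,d|D\one_A|,\qquad\text{so that}\qquad\Fb(1,\pi\one_A)=\sig P(A).
\]
The limiting constraint then reads $\int_A\rho\,dx=\alpha_2$.

Only the following basic facts on $BV$ are used \cite[Sec.~3.1]{AFP}. A bounded sequence in $W^{1,1}_\loc(\D)$ has a subsequence which converges a.e. and in $L^1_\loc$ to some $w\in BV_\loc(\D)$, and its gradients converge to $Dw$ against test functions in $C_c(\D)$. The derivative $D$ commutes with mollification and obeys the product rule when one factor is Lipschitz. Finally, $Dw=0$ in a domain only if $w$ is constant.

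\section{The energy $\Feb$ in Cartesian variables}\label{energy}

Set $u=(u_1,u_2):=v\,(\cos\frac\p2,\sin\frac\p2)$, which takes values in $Q:=[0,\infty)^2$, and
\[
W(p):=\frac12(1-|p|^2)^2+\beta p_1^2p_2^2 .
\]
The zeros of $W$ in $Q$ are $e_1=(1,0)$ and $e_2=(0,1)$. Since $|\nabla u|^2=|\nabla v|^2+\frac14v^2|\nabla\p|^2$,
\begin{equation}\label{J}
\eps\Feb(v,\p)=J_\eps(u):=\frac12\int_{\R^n}\eps\eta_\eps^2|\nabla u|^2+\frac1\eps\eta_\eps^4W(u)\,dx,
\end{equation}
and \eqref{mass} becomes
\begin{equation}\label{massu}
\int_{\R^n}\eta_\eps^2u_i^2\,dx=\alpha_i,\qquad i=1,2 .
\end{equation}
The pair $(1,\pi\one_A)$ corresponds to the map $u_A$ equal to $e_2$ in $A$ and to $e_1$ in $\R^n\setminus A$.

We prove the lower bound for all $u\in H^1_\loc(\R^n;Q)$. Our recovery sequences are Lipschitz, with $0<\inf v\le\sup v<\infty$. The theorem therefore holds in every intermediate class of competitors, in particular in the class $Y(\D)$ of \cite{GRL}.

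As in \cite{GRL}, $\D$ is open and connected, $\rho$ is continuous in $\D$, and the following is assumed.

\begin{hyp}\label{hyp1}
The potential $V$ tends to $+\infty$ at infinity, and for some $C,a,b,c>0$,
\begin{gather*}
\|\eta_\eps\|_\infty\le C,\qquad\|\eta_\eps\|_{L^2(\R^n\setminus\D)}\le C\eps^a,\\
|\eta_\eps(x)-\sqrt{\rho(x)}|\le C\eps^c\quad\text{whenever }\dist(x,\partial\D)>C\eps^b .
\end{gather*}
\end{hyp}

All that we retain from it is that $\D$ is bounded and
\begin{equation}\label{eta}
\|\eta_\eps\|_\infty\le C,\qquad\eta_\eps\to\sqrt\rho\ \text{ locally uniformly in }\D,\qquad\eta_\eps^2\to\rho\ \text{ in }L^1(\R^n).
\end{equation}
The last property follows from the second by dominated convergence: both densities have mass one, so $\int|\eta_\eps^2-\rho|=2\int_\D(\rho-\eta_\eps^2)_+$.

\begin{hyp}\label{hyp2}
There are Lipschitz functions $\chi_k$, with values in $[0,1]$ and compact support in $\D$, such that $\chi_k\to1$ in $L^1(\D)$ and $\int\rho^{3/2}|\nabla\chi_k|\,dx\to0$.
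\end{hyp}

\begin{rk}\rm
If $V$ is locally Lipschitz, $\chi_k:=\min\{1,(k\rho-1)_+\}$ gives $\int\rho^{3/2}|\nabla\chi_k|\le Ck^{-1/2}$, whatever the shape of $\D$. If $V$ is only continuous and $\partial\D$ is Lipschitz, replace $\rho$ by $\dist(\cdot,\R^n\setminus\D)$ in the definition of $\chi_k$. Then $\int|\nabla\chi_k|\le C$, while $\rho\to0$ uniformly on $\supp\nabla\chi_k$. In general, Hypothesis \ref{hyp2} is, after a mollification, what parts (i) and (ii) of \cite[Lem.~5.4]{GRL} assert for the set $A=\D$.
\end{rk}

\section{The surface tension}\label{tension}

For a path $U$ in $Q$, defined on an interval, let $\G(U):=\frac12\int|U'|^2+W(U)\,dt$. This is the integral in \eqref{sigma}. On the convex set $S:=\{p\in Q:0<|p|\le1\}$ define
\[
\Phi(p):=\inf\big\{\G(U)\ :\ T>0,\ U:[0,T]\to S\text{ Lipschitz},\ U(0)=e_1,\ U(T)=p\big\}.
\]

\begin{lem}\label{Phi}
The function $\Phi$ has a bounded Lipschitz extension to $Q$ such that, for every open set $\Omega\subset\R^m$ and every $u\in H^1_\loc(\Omega;Q)$,
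\begin{equation}\label{chain}
|\nabla(\Phi\circ u)|\le\sqrt{W(u)}\,|\nabla u|\quad\text{a.e.}
\end{equation}
Moreover, $\Phi(e_1)=0$ and $\Phi(e_2)=\sig>0$.
\end{lem}

\begin{proof}
Prolonging a path by the segment $[p,q]$, run at the constant speed $\max_{[p,q]}\sqrt W$, shows that
\begin{equation}\label{segment}
|\Phi(p)-\Phi(q)|\le|p-q|\max_{[p,q]}\sqrt W .
\end{equation}
So $\Phi$ is Lipschitz, and extends to $\overline S$ with the same inequality. Let $u$ take values in $\overline S$. It is absolutely continuous on almost every line parallel to a given unit vector $e$, so \eqref{segment} yields $|\partial_e(\Phi\circ u)|\le\sqrt{W(u)}|\nabla u|$ a.e. A countable dense set of directions gives \eqref{chain}. For $|p|>1$ we put $\Phi(p):=\Phi(p/|p|)$. Then \eqref{chain} persists, because the projection onto the unit disc is $1$-Lipschitz and does not increase $W$.

Clearly $\Phi(e_1)=0$. A competitor for $\Phi(e_2)$, extended by constants and written in polar coordinates, is admissible in \eqref{sigma}. Hence $\sig\le\Phi(e_2)$. Conversely, let $U$ correspond to a pair of finite energy in \eqref{sigma}. Along some $t_k^\pm\to\pm\infty$ we have $v\to1$, so that $U(t_k^-)\to e_1$ and $U(t_k^+)\to e_2$. By \eqref{chain},
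\[
\Phi(e_2)\le\int_\R\sqrt{W(U)}\,|U'|\,dt\le\G(U),
\]
and thus $\Phi(e_2)\le\sig$. Finally, every such path has length at least $\frac12$ in the set $\{p\in Q:\frac12\le|p-e_1|\le1\}$, where $W\ge c$. This gives $\sig>0$.
\end{proof}

\section{$\Gamma$-convergence of $\eps\Feb$}\label{gamma}

\subsection{Compactness and lower bound}

\begin{prop}[Compactness and $\Gamma$-liminf]\label{liminf}
Assume that $J_\eps(u_\eps)\le C$ along a sequence $\eps\to0$. Then there is $A\subset\D$ with $\one_A\in BV_\loc(\D)$ such that, along a subsequence, $(v_\eps,\p_\eps)\to(1,\pi\one_A)$ in $L^1_\loc(\D)\times L^1_\loc(\D)$ and
\[
\sig P(A)\le\liminf_{\eps\to0}J_\eps(u_\eps).
\]
If the maps $u_\eps$ satisfy \eqref{massu}, then $\int_A\rho\,dx=\alpha_2$.
\end{prop}

\begin{proof}
Let $w_\eps:=\Phi\circ u_\eps$. By \eqref{chain} and Young's inequality,
\begin{equation}\label{young}
\int_{\R^n}\eta_\eps^3|\nabla w_\eps|\,dx\le J_\eps(u_\eps).
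\end{equation}
On each compact subset of $\D$ we have $\eta_\eps\ge c$ for small $\eps$. Hence $w_\eps$ is bounded in $W^{1,1}_\loc(\D)$ and $W(u_\eps)\to0$ in $L^1_\loc(\D)$. In particular $v_\eps\to1$ in $L^2_\loc(\D)$.

Along a subsequence, $w_\eps\to w\in BV_\loc(\D)$ and $W(u_\eps)\to0$ a.e. For almost every $x\in\D$, the sequence $u_\eps(x)$ is then bounded and can accumulate only at $e_1$ or $e_2$. Since $\Phi(e_1)\ne\Phi(e_2)$ and $w_\eps(x)$ converges, $u_\eps(x)$ converges. So there is a set $A$ such that $u_\eps\to u_A$ a.e. in $\D$ and $w=\sig\one_A$. It follows that $\one_A\in BV_\loc(\D)$ and that $\p_\eps\to\pi\one_A$ in $L^1(\D)$.

For $\xi\in C_c(\D;\R^n)$ with $|\xi|\le1$, \eqref{eta} and \eqref{young} give
\[
\sig\int\rho^{3/2}\xi\cdot dD\one_A=\lim_{\eps\to0}\int\eta_\eps^3\,\xi\cdot\nabla w_\eps\,dx\le\liminf_{\eps\to0}J_\eps(u_\eps),
\]
and we take the supremum over $\xi$. Under \eqref{massu}, Fatou's lemma gives $\int_{\D\setminus A}\rho\le\alpha_1$ and $\int_A\rho\le\alpha_2$. Both are equalities, since $\int_\D\rho=\alpha_1+\alpha_2$.
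\end{proof}

\subsection{Upper bound}

From now on $A\subset\D$ is a fixed set with $P(A)<\infty$. We first ignore the masses.

\begin{prop}[$\Gamma$-limsup]\label{limsup}
There are Lipschitz maps $u_\eps$, each with values in a compact subset of $S$, such that
\[
|\{u_\eps\ne u_A\}|\to0\qquad\text{and}\qquad\limsup_{\eps\to0}J_\eps(u_\eps)\le\sig P(A).
\]
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$. The constants $C$ below do not depend on $\delta$.

\medskip\noindent\emph{Step 1: choice of $f$, $h$ and $U$.}
The function $g:=\chi_k\one_A$ has compact support in $\D$, and $|Dg|\le|D\one_A|+|\nabla\chi_k|\,dx$. If $\omega_r$ is a standard mollifier, then as $r\to0$,
\[
\int\rho^{3/2}|\nabla(\omega_r*g)|\,dx\le\int\omega_r*\rho^{3/2}\,d|Dg|\ \longrightarrow\ \int\rho^{3/2}\,d|Dg|\le P(A)+\int\rho^{3/2}|\nabla\chi_k|\,dx .
\]
Taking $k$ large and then $r$ small, we get $f\in C_c^\infty(\D;[0,1])$ with
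\begin{equation}\label{f}
\|f-\one_A\|_1\le\delta^2,\qquad\int\rho^{3/2}|\nabla f|\,dx\le P(A)+\delta .
\end{equation}
The function $|\nabla f|/\sqrt\rho$, extended by zero, is continuous with compact support. Mollifying it and adding $\delta$, we get a smooth $h\ge\delta$, constant near infinity, with
\begin{equation}\label{h}
|\nabla f|\le\sqrt\rho\,h\le|\nabla f|+2\delta\sqrt\rho .
\end{equation}
Since $\Phi(e_2)=\sig$, there is a Lipschitz path $U:\R\to S$, equal to $e_1$ on $(-\infty,0]$ and to $e_2$ on some $[T,\infty)$, with $\G(U)\le\sig+\delta$.

\medskip\noindent\emph{Step 2: averaging over the level.}
For $t\in(0,1)$ define
\[
u_\eps^t:=U(z),\qquad z:=\frac{f-t}{\eps h},\qquad\text{so that}\qquad\nabla z=\frac{\nabla f-\eps z\nabla h}{\eps h}.
\]
The energy density of $u_\eps^t$ vanishes unless $0\le z\le T$, hence outside $K:=\supp f$. We integrate it first in $t$, at fixed $x$, using $z$ as the variable. Since $|dt|=\eps h(x)\,|dz|$,
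\[
\int_0^1J_\eps(u_\eps^t)\,dt\le\frac12\int_K\int_0^T\eta_\eps^2\,\frac{|\nabla f-\eps z\nabla h|^2}{h}\,|U'(z)|^2+\eta_\eps^4\,h\,W(U(z))\,dz\,dx .
\]
As $\eps\to0$, the coefficients of $|U'|^2$ and $W(U)$ converge uniformly to $\rho|\nabla f|^2/h$ and $\rho^2h$. By \eqref{h}, the first limit is at most the second. Using \eqref{h} again and then \eqref{f}, we find
\begin{equation}\label{mean1}
\limsup_{\eps\to0}\int_0^1J_\eps(u_\eps^t)\,dt\le\G(U)\int_K\rho^2h\,dx\le\sig P(A)+C\delta .
\end{equation}

Next, $u_\eps^t(x)\ne u_A(x)$ forces $t<f(x)$ if $x\notin A$, and $t>f(x)-\eps Th(x)$ if $x\in A$. These $t$ form a set of measure at most $|f-\one_A|(x)+\eps Th(x)\one_A(x)$. Therefore
\begin{equation}\label{mean2}
\limsup_{\eps\to0}\int_0^1|\{u_\eps^t\ne u_A\}|\,dt\le\delta^2 .
\end{equation}

\medskip\noindent\emph{Step 3: choice of the level.}
By \eqref{mean1} and \eqref{mean2}, for every small $\eps$ there is $t\in(0,1)$ with
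\[
J_\eps(u_\eps^t)+\frac1\delta\,|\{u_\eps^t\ne u_A\}|\le\sig P(A)+C\delta .
\]
In particular $|\{u_\eps^t\ne u_A\}|\le C\delta$. It remains to let $\delta=\delta(\eps)$ tend to zero slowly enough.
\end{proof}

We now adjust the ratio of the two masses by a deformation of space, and their sum by a constant factor.

\begin{lem}[Mass constraint]\label{masslem}
If $\int_A\rho\,dx=\alpha_2$, then for small $\eps$ there are Lipschitz maps $\hat u_\eps:\R^n\to Q$ which satisfy \eqref{massu} and $0<\inf|\hat u_\eps|\le\sup|\hat u_\eps|\le2$, and such that
\[
\hat u_\eps\to u_A\ \text{ in }L^1(\D),\qquad\limsup_{\eps\to0}J_\eps(\hat u_\eps)\le\sig P(A).
\]
\end{lem}

\begin{proof}
Let $u_\eps$ be given by Proposition \ref{limsup}.

\medskip\noindent\emph{Step 1: the ratio.}
Since $\D$ is connected and $0<\alpha_2<1$, we have $D\one_A\neq0$ in $\D$. Choose $X\in C_c^\infty(\D;\R^n)$ with $\int\rho X\cdot dD\one_A\ne0$. For small $|s|$, the map $\Psi_s:=\mathrm{id}+sX$ is a diffeomorphism of $\R^n$, equal to the identity outside $\supp X$, and
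\[
M(s):=\int\rho\,(\one_A\circ\Psi_s-\one_A)\,dx=\int_0^s\int\Big(\frac{\rho X}{\det\nabla\Psi_r}\Big)\circ\Psi_r^{-1}\cdot dD\one_A\,dr .
\]
Indeed, for a smooth function in place of $\one_A$ this is the chain rule followed by a change of variables, and the general case follows by mollification. The inner integral is continuous in $r$, so $M(0)=0$ and $M'(0)\ne0$.

The functions
\[
M_\eps(s):=\int_{\R^n}\eta_\eps^2\,\big[\alpha_1(u_{\eps,2}\circ\Psi_s)^2-\alpha_2(u_{\eps,1}\circ\Psi_s)^2\big]\,dx
\]
are continuous. By \eqref{eta} they converge pointwise to $\int\rho\,(\one_A\circ\Psi_s-\alpha_2)\,dx=M(s)$. As $M$ changes sign at $0$, there are $s_\eps\to0$ with $M_\eps(s_\eps)=0$.

Set $\tilde u_\eps:=u_\eps\circ\Psi_{s_\eps}$. Then $\tilde u_\eps\to u_A$ in $L^1(\D)$, and the measure of $N_\eps:=\{|\tilde u_\eps|<1\}$ tends to zero. Moreover $\nabla\Psi_{s_\eps}\to I$ and, by \eqref{eta}, $(\eta_\eps\circ\Psi_{s_\eps}^{-1})/\eta_\eps\to1$, both uniformly in $\R^n$. A change of variables therefore gives $J_\eps(\tilde u_\eps)\le(1+o(1))J_\eps(u_\eps)$.

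\medskip\noindent\emph{Step 2: the sum.}
Let $m_\eps:=\int\eta_\eps^2|\tilde u_\eps|^2\,dx\le1$ and $\hat u_\eps:=\tilde u_\eps/\sqrt{m_\eps}$. Since $M_\eps(s_\eps)=0$, this map satisfies \eqref{massu}. By the Cauchy--Schwarz inequality,
\[
(1-m_\eps)^2=\Big(\int_{N_\eps}\eta_\eps^2(1-|\tilde u_\eps|^2)\,dx\Big)^2\le4\eps\,|N_\eps|\,J_\eps(\tilde u_\eps)=o(\eps).
\]
Since $m_\eps\le1$ and $|\tilde u_\eps|\le1$, we have $(m_\eps-|\tilde u_\eps|^2)^2\le(1-|\tilde u_\eps|^2)^2+(1-m_\eps)^2$. Hence
\[
m_\eps^2\,J_\eps(\hat u_\eps)\le J_\eps(\tilde u_\eps)+\frac{(1-m_\eps)^2}{4\eps}\int\eta_\eps^4\,dx=J_\eps(\tilde u_\eps)+o(1),
\]
where we used $\int\eta_\eps^4\le\|\eta_\eps\|_\infty^2\le C$. As $m_\eps\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Compactness and the lower bound follow from Proposition \ref{liminf}, applied to a subsequence which realises the lower limit. For the upper bound, only pairs $(1,\pi\one_A)$ with $P(A)<\infty$ and $\int_A\rho=\alpha_2$ need to be considered. The polar coordinates $(v_\eps,\p_\eps)$ of $\hat u_\eps$ are uniformly bounded and converge in measure, hence in $L^1(\D)$, to $(1,\pi\one_A)$. By \eqref{J} and Lemma \ref{masslem} they form a recovery sequence.
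\end{proof}

\section{The role of the condition at $\partial\D$}\label{edge}

We show that Hypothesis \ref{hyp2} cannot simply be deleted. The example rests on Whitney's functions which are not constant on an arc of critical points \cite{Whi,Nor}.

\begin{prop}\label{counter}
For $n=2$ there are a locally H\"older potential $V$ satisfying Hypothesis \ref{hyp1}, for which $\D$ is a domain, and a set $A\subset\D$ with $P(A)<\infty$ and $0<\int_A\rho<1$, such that $\eps\Feb(v_\eps,\p_\eps)\to+\infty$ whenever $(v_\eps,\p_\eps)\to(1,\pi\one_A)$ in $L^1_\loc(\D)\times L^1_\loc(\D)$.
\end{prop}

\begin{proof}
Let $Z$ be the von Koch arc from $(0,0)$ to $(1,0)$ in the upper half-plane, and let $d:=\log4/\log3$. Its standard parametrisation $\gamma:[0,1]\to Z$ satisfies $c|s-t|\le|\gamma(s)-\gamma(t)|^d\le C|s-t|$. This has two consequences.

First, every disc of radius $r$ contains a point at distance at least $cr$ from $Z$. Indeed, the part of $Z$ in the doubled disc is covered by $CN^d$ discs of radius $r/N$, and $d<2$.

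Second, Whitney's extension theorem \cite[Ch.~VI, Th.~4]{Stein} states that a function $g$ on $Z$ with $|g(x)-g(y)|\le C|x-y|^d$ has a $C^{1,d-1}$ extension to $\R^2$ whose gradient vanishes on $Z$. So there is $\psi\in C^1(\R^2)$ with
\[
\psi(\gamma(t))=t,\qquad|\nabla\psi|\le C\dist(\cdot,Z)^{d-1}.
\]

Fix $\theta>0$ such that $\tau:=d-1-\frac32\theta>0$. Define
\[
q(x):=\kappa\min\{\dist(x,Z)^\theta,\,3-|x|\},\qquad V:=\max q-q,
\]
where $\kappa>0$ is chosen so that $\int q_+=1$. Then $\rho=q_+$ and $\D=B_3\setminus Z$, where $B_r$ is the disc of radius $r$ centred at the origin.

\medskip\noindent\emph{Step 1: Hypothesis \ref{hyp1} holds.}
The function $\eta=\eta_\eps$ solves $-\eps^2\Delta\eta=(q+\mu-\eta^2)\eta$ for some $\mu=\mu_\eps\in\R$. Define $\ell$ by $\eps^2\ell^{-2}=\ell^\theta$, and take $\eps$ small. Fix $x_0\in\R^2$ and let $\zeta:=(1-|x-x_0|^2/\ell^2)^2$ on the disc of radius $\ell$ about $x_0$. On this disc $q$ oscillates by at most $C\ell^\theta$.

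At a maximum point $y$ of $\zeta/\eta$ we have $-\Delta\eta/\eta\le-\Delta\zeta/\zeta\le8\ell^{-2}$, so that
\[
\eta^2(x_0)\ge\eta^2(y)\ge q(y)+\mu-8\ell^\theta .
\]
At a maximum point $y$ of $\zeta\eta$ we have $\Delta\eta/\eta\le\zeta\Delta(1/\zeta)\le C\ell^{-2}/\zeta$, so that
\[
\eta^2(x_0)\le(\zeta\eta)^2(y)\le(q(y)+\mu)_++C\ell^\theta .
\]
Hence $|\eta^2-(q+\mu)_+|\le C\ell^\theta$ in $\R^2$. Integrating over $\D$ gives $\mu\le C\ell^\theta$.

Testing the equation with $\eta$ gives $\int(\eta^2-q-\mu)\eta^2\le0$. The bracket is at least $-C\ell^\theta$ everywhere, and at least $\kappa/2$ outside $B_4$. So $\int_{\R^2\setminus B_4}\eta^2\le C\ell^\theta$. Consequently $1\le\int_{B_4}(q+\mu)_++C\ell^\theta$, which forces $\mu\ge-C\ell^\theta$. We have proved that
\begin{equation}\label{unif}
\|\eta^2-\rho\|_\infty\le C_0\ell^\theta .
\end{equation}
Since $\int_{\R^2\setminus\D}\eta^2=\int_\D(\rho-\eta^2)$, Hypothesis \ref{hyp1} follows.

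\medskip\noindent\emph{Step 2: a lower bound for $\eta$.}
By \eqref{unif} and the equation, $|\Delta\eta|\le C\ell^{-2}\eta$ in $B_3$. Harnack's inequality \cite[Th.~8.20]{GT} then gives $\sup\eta\le C(L)\inf\eta$ on each disc of radius $L\ell$ centred in $B_2$. For a large fixed $L$, each such disc contains a point where $\rho\ge2C_0\ell^\theta$, and thus $\eta^2\ge C_0\ell^\theta$. So $\eta^2\ge c\ell^\theta$ in $B_2$. By \eqref{unif}, $\rho\le C\eta^2$ there, and therefore
\begin{equation}\label{flux}
|\nabla\psi|\le C\dist(\cdot,Z)^\tau\,\eta_\eps^3\quad\text{in }B_2 .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Let $\Sigma$ be the lower half-circle joining the endpoints of $Z$, and let $A\subset B_1$ be the region enclosed by $Z\cup\Sigma$. In $\D$ we have $D\one_A=\nu\,\mathcal H^1|_\Sigma$, with $\nu$ the inner normal, so $P(A)<\infty$.

Suppose that $(v_\eps,\p_\eps)\to(1,\pi\one_A)$ with bounded energy along a subsequence. The proof of Proposition \ref{liminf} does not use Hypothesis \ref{hyp2}. It provides uniformly bounded functions $w_\eps\in H^1_\loc(\R^2)$ with $w_\eps\to\sig\one_A$ a.e. in $\D$ and $\int\eta_\eps^3|\nabla w_\eps|\le C$. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\overline A$. Since $\xi:=\nabla^\perp\psi$ is divergence free,
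\[
\int\chi\,\xi\cdot\nabla w_\eps\,dx=-\int w_\eps\,\xi\cdot\nabla\chi\,dx\longrightarrow0 .
\]
By \eqref{flux}, the points within distance $r$ of $Z$ contribute at most $Cr^\tau$ to the left-hand side, uniformly in $\eps$. Away from $Z$, the gradients $\nabla w_\eps$ converge weakly to $\sig D\one_A$. The left-hand side therefore tends to
\[
\sig\int_\Sigma\xi\cdot\nu\,d\mathcal H^1=\pm\sig\big(\psi(\gamma(1))-\psi(\gamma(0))\big)=\pm\sig\ne0,
\]
which is a contradiction.
\end{proof}

\end{document}
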